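# Nodal models and the knot surgery problem for elliptic surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

The smooth type of a simply connected elliptic surface $S$ with $p_g(S)>0$ records the multiplicities of the logarithmic transforms used to build it. Fintushel and Stern [7] found a more general operation on a fiber, in which the multiplicity is replaced by a knot $K\subset S^3$. They conjectured, for the $K3$ surface, that the resulting manifold $S_K$ records the knot [8]. Mirror images force a correction to this statement, and to our knowledge the corrected conjecture is open. So are two companion questions: whether $S_K$ can be symplectic when $K$ is not fibered, and whether the surfaces in $S_K$ detect the genus of $K$.

We settle these three problems for a nodal model of $S_K$. Put $n=p_g(S)+1\geq 2$, and let $m_1\leq m_2$ be the multiplicities of $S$, which may equal one. In Section 2 we construct a union $\Delta\subset S_K$ of $8n$ disjoint spheres of square $-2$. For the $K3$ surface and the unknot, these are the sixteen curves of a Kummer surface.

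For an oriented knot $K$, write $K^*$ for its mirror image and $-K$ for its reverse. Say that $K\sim K'$ if $K'$ is obtained from $K$ or from $-K$ by replacing some prime summands with their mirror images. For prime knots this is equivalence of unoriented knots up to mirror image.

**Theorem.** *Let $S$ and $S'$ be relatively minimal simply connected elliptic surfaces with $p_g>0$, and let $K$ and $K'$ be knots. The following are equivalent:*

(i) *There is a diffeomorphism $S_K\to S'_{K'}$ taking $\Delta$ to $\Delta'$.*

(ii) *The groups $\pi_1(S_K-\Delta)$ and $\pi_1(S'_{K'}-\Delta')$ are isomorphic.*

(iii) *$S$ and $S'$ are deformation equivalent and $K\sim K'$.*

We recall what is known without the spheres. Throughout, $f$ denotes the class of a general fiber.

**Theorem 1.1** (Friedman [11], completing work of several authors). *Two relatively minimal simply connected elliptic surfaces with $p_g>0$ are diffeomorphic if and only if they have the same $p_g$ and the same multiplicities, that is, if and only if they are deformation equivalent.*

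**Theorem 1.2** [7]. *Suppose that $S$ has no multiple fibers. Then $S_K$ is homeomorphic to $S$. Its Seiberg–Witten invariant is that of $S$ times the Alexander polynomial of $K$ evaluated at $\exp(2f)$. If $K$ is fibered, then $S_K$ is symplectic.*

**Theorem 1.3** (Akbulut [3], Akaho [2]). *For $S$ as in Theorem 1.2, the diffeomorphism type of $S_K$ does not change when $K$, or a connected summand of $K$, is replaced by its mirror image.*

Thus the nodal model loses exactly the information that $S_K$ is known to lose. The companion questions have the following answers.

**Theorem 1.4.** (i) *$S_K$ has a symplectic form, compatible with its orientation, for which $\Delta$ is symplectic if and only if $K$ is fibered.*

(ii) *$S_K$ has a complex structure, compatible with its orientation, for which $\Delta$ is a complex curve if and only if $K$ is trivial.*

Let $\Sigma\subset S_K$ be a closed oriented surface transverse to the components $\Delta_i$ of $\Delta$. The number of cancelling pairs of intersection points is
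$$e(\Sigma)=\frac12\sum_i\bigl(\#(\Sigma\cap\Delta_i)-|\Sigma\cdot\Delta_i|\bigr).$$

**Theorem 1.5.** *Let $K$ be nontrivial, and let $\Sigma$ be connected and smoothly embedded with $\Sigma\cdot f\neq0$. Then*
$$2g(\Sigma)-2+e(\Sigma)\ \geq\ \Sigma^2+\Bigl(n-\frac1{m_1}-\frac1{m_2}+2g(K)\Bigr)|\Sigma\cdot f|.$$

The adjunction inequality supplied by Theorem 1.2 has no term $e(\Sigma)$, but it has the degree of the symmetrized Alexander polynomial in place of $g(K)$. The coefficient in Theorem 1.5 is attained. If $m_1=m_2=1$, a punctured section capped by a minimal Seifert surface has genus $g(K)$, square $-n$ and $e=0$.

These results fall short of the conjecture of Fintushel and Stern. The pairs $(S_K,\Delta)$ are separated by a topological invariant, and we do not show that a diffeomorphism $S_K\to S'_{K'}$ can be made to respect the spheres. In particular, we obtain no new pair of nondiffeomorphic closed manifolds. What the theorem does show is that the statement "$S_K\cong S_{K'}$ implies $K\sim K'$" is equivalent to this cancellation property for $\Delta$.

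The method is to exhibit $S_K$ as the Kummer surface of a product $S^1\times N$. The idea of studying exotic $K3$ surfaces through the fundamental group of a Kummer quotient is due to Kronheimer [16], who used it for logarithmic transforms. The proof of Theorem 1.5 adapts the covering argument that Friedl and Vidussi [10] gave for Kronheimer's genus bound in $S^1\times N$ [17].

In Section 2 we construct the nodal model and show that it depends only on the class of $K$ under $\sim$. Section 3 describes $N$. In Section 4 we recover $S$ and $K$ from the fundamental group. Section 5 contains the proofs of Theorems 1.4 and 1.5.

## 2. Preliminaries on nodal models.

An oriented knot $K$ is determined by its exterior $E_K$ together with the meridian $\mu$ and the longitude $\lambda$. The triples belonging to $K^*$ and $-K$ are $(E_K,-\mu,\lambda)$ and $(E_K,-\mu,-\lambda)$.

Let $C$ be the compact curve $y^2=P(x)$, where $P$ is a real polynomial of degree $2n$ with distinct real roots. It has genus $n-1\geq 1$, and its involution $\iota(x,y)=(x,-y)$ has $2n$ fixed points. Choose a small round disk in the $x$-line, centered at a real point where $P>0$, and let $B\subset C$ be one of its two lifts. Then $B\cap\iota B=\emptyset$, and complex conjugation preserves $B$. All disks chosen below in $B$ will be round with real centers.

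Choose disjoint disks $A_1,A_2,D$ in the interior of $B$. Let $\theta$ be the coordinate on the circle factor of $C\times S^1$, and let $h$ be the class of that circle. Form a 3-manifold $M$ from $B\times S^1$ as follows:

- Replace $A_i\times S^1$ by a solid torus with meridian $m_i[\partial A_i]+h$.
- Replace $D\times S^1$ by $E_K$, identifying $[\partial D]$ with $\lambda$ and $h$ with $\mu$.

Let $\rho(z,\theta)=(\iota z,-\theta)$, and set
$$N=M\ \cup\ \bigl(C-\operatorname{int}(B\cup\iota B)\bigr)\times S^1\ \cup\ M',$$
where $M'$ is a second copy of $M$, attached by means of $\rho$. Then $\rho$ extends to an orientation-reversing involution of $N$ which exchanges $M$ and $M'$ and has $4n$ fixed points. Put
$$Z=S^1\times N,\qquad \tau(s,y)=(-s,\rho y).$$
The involution $\tau$ preserves orientation and has $8n$ isolated fixed points. Let $X$ be obtained from $Z/\tau$ by replacing a neighborhood of each singular point with the disk bundle of degree $-2$ over $S^2$. Let $\Delta$ be the union of the zero sections. As in the classical Kummer construction, the blowup $\tilde Z$ of $Z$ at the fixed points is a double cover of $X$ branched along $\Delta$.

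**Lemma 2.1.** *$X$ is the knot surgery $S_K$ along a general fiber of an elliptic surface $S$ with $p_g=n-1$ and multiplicities $m_1,m_2$. It is simply connected.*

*Proof.* Regard the $(s,\theta)$-torus as an elliptic curve $E$. If we make no replacements, we obtain the minimal resolution $S_0$ of $(E\times C)/(-1,\iota)$. This is a relatively minimal elliptic surface over $\mathbb P^1$ with a section and $2n$ fibers of type $I_0^*$. Hence it is simply connected, with $p_g=n-1$.

The replacements take place over the image of $B$, where all fibers are smooth. Those over the $A_i$ are logarithmic transforms, associated to points of order $m_i$ on the $\theta$-circle, and they can be performed holomorphically [12, Chapter 1]. Call the result $S$. The replacement over $D$ is by definition knot surgery.

The complement of a general fiber in $S_0$ is simply connected, since the section kills its meridian. So $\pi_1(X)$ is the quotient of $\pi_1(M)$ by $h$ and $[\partial B]$. Killing $h=\mu$ kills $\pi_1(E_K)$, and leaves
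$$\langle a_1,a_2\mid a_1^{m_1},\ a_2^{m_2},\ a_1a_2\rangle .$$
This group is trivial because $\gcd(m_1,m_2)=1$. ∎

From now on $S_K$ means this model. If $K=K_1\#\cdots\#K_r$ is the prime decomposition, then $E_K$ is obtained from $D\times S^1$ by replacing $D_j\times S^1$ with $E_{K_j}$, for disjoint disks $D_1,\dots,D_r\subset D$. Therefore
$$N=Q\cup E_1\cup\dots\cup E_{2r},\tag{2.2}$$
where $Q$ is Seifert fibered over a surface of genus $n-1$ with $2r$ boundary circles and cone points of orders $m_1,m_1,m_2,m_2$.

Let $\lambda_k\subset\partial E_k$ be the oriented boundary of the disk in $C$ over which $E_k$ was inserted. The map $\rho$ preserves the orientation of $C$ and reverses $h$. So the $2r$ triples $(E_k,h,\lambda_k)$ are those of
$$K_1,\ K_1^*,\ \dots,\ K_r,\ K_r^*.\tag{2.3}$$

**Proposition 2.4.** *If $K\sim K'$, there is an orientation-preserving diffeomorphism $(S_K,\Delta)\to(S_{K'},\Delta')$.*

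*Proof.* It suffices to find an orientation-preserving diffeomorphism $N\to N'$ commuting with $\rho$. Its product with the identity of $S^1$ can be equivariantly isotoped to be the identity in oriented linear charts at the fixed points, and it then induces the required map.

Suppose first that $K'$ is obtained by replacing $K_j$ with $K_j^*$. In $C/\iota$, drag the image of $D_j$ once around a loop enclosing exactly one branch point. Keep the branch points and the images of the $A_i$ and of the other $D_k$ fixed. This isotopy lifts to $C$. It ends at a diffeomorphism $\psi$ which commutes with $\iota$, equals $\iota$ on $D_j\cup\iota D_j$, and is the identity on the other disks. By (2.3), $\psi\times\operatorname{Id}$ extends to an equivariant diffeomorphism $N\to N'$.

Now suppose that $K'=-K$. The map $(z,\theta)\mapsto(\bar z,-\theta)$ preserves orientation, commutes with $\rho$, and preserves each of the regions that we replace. It changes the sign of $m_i[\partial A_i]+h$, so it extends over the solid tori. It changes the signs of both $h$ and $[\partial D]$, so it extends to a map $E_K\to E_{-K}$.

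These two moves generate $\sim$. ∎

## 3. The three-manifold $N$.

In this section $K$ is nontrivial. General references for the torus decomposition are [4] and, for knot exteriors, [5].

**Lemma 3.1.** *$N$ is a Haken manifold, and $Q$ is a piece of its JSJ decomposition. It is the only piece which does not embed in $S^3$. Every subgroup of finite index in $\pi_1(N)$ has trivial center.*

*Proof.* The manifolds in (2.2) are irreducible with incompressible boundary, so $N$ is Haken.

Since $K_j$ is prime, the JSJ piece of $E_{K_j}$ containing the boundary is hyperbolic, a torus knot exterior, or a cable space. In the last two cases its fiber meets $\mu$ once, whereas the fiber of $Q$ is $\pm\mu$. So the fibrations never match. The JSJ tori of $N$ are therefore the components of $\partial Q$ together with the JSJ tori of the $E_k$.

The base of $Q$ has positive genus, so $Q$ contains a nonseparating torus and does not embed in $S^3$. Every other piece lies in a knot exterior.

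Finally, the JSJ decomposition lifts to each finite cover of $N$, so no such cover is Seifert fibered. By a theorem of Waldhausen, an orientable Haken manifold whose group has nontrivial center is Seifert fibered. ∎

Let $\|\cdot\|$ denote the Thurston norm, and set
$$c=n-\frac1{m_1}-\frac1{m_2}+2g(K).$$

**Lemma 3.2.** *For every $\varphi\in H^1(N;\mathbb R)$, we have $\|\varphi\|=2c\,|\varphi(h)|$.*

*Proof.* The norm is additive along incompressible tori [6, Proposition 3.5]. The contribution of $Q$ is $|\varphi(h)|$ times minus the orbifold Euler characteristic of its base, which is
$$|\varphi(h)|\Bigl(2n-4+2r+2\sum_i\bigl(1-\tfrac1{m_i}\bigr)\Bigr).$$
Each of the two copies of $E_{K_j}$ contributes $|\varphi(h)|(2g(K_j)-1)$. Adding these, and using $g(K)=\sum_j g(K_j)$, gives the formula. ∎

**Lemma 3.3.** *$N$ fibers over the circle if and only if $K$ is fibered. In that case there is a nowhere vanishing closed one-form $\alpha$ on $N$ with rational periods, $\alpha(h)>0$ and $\rho^*\alpha=-\alpha$.*

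*Proof.* Suppose that $N$ fibers. It is not a torus bundle, since $\pi_1(Q)$ contains a nonabelian free group. So the fibration can be made transverse to the JSJ tori, and it restricts to a fibration of each $E_k$ [6, Theorem 4.2]. Hence every $K_j$ is fibered, and so is $K$.

Conversely, let $N_0$ be the closed Seifert manifold obtained by omitting the knot. It has a fiber-preserving diffeomorphism which reverses orientation, so its Euler number is zero. Thus it carries a closed connection form $\alpha_0$ with rational periods. Replacing $\alpha_0$ by $\frac12(\alpha_0-\rho^*\alpha_0)$, we may assume that $\rho^*\alpha_0=-\alpha_0$. After subtracting an anti-invariant exact form pulled back from the base, we may also assume that $\alpha_0=d\theta$ over a neighborhood of $D\cup\iota D$.

If $K$ is fibered, then $d\theta$ extends over $E_K$ as the differential of the fibration. Use the negative of this extension on the second copy of $E_K$. ∎

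## 4. The geometric meaning of the fundamental group.

Let $G=\pi_1(S_K-\Delta)$. The space $S_K-\Delta$ is the free quotient of $Z-\operatorname{Fix}\tau$. So $G$ contains $\pi_1(Z)=\mathbb Z\times\pi_1(N)$ with index two.

**Lemma 4.1.** *$\pi_1(Z)$ is the only torsion free subgroup of index two in $G$.*

*Proof.* The manifold $N$ is aspherical. This follows from Lemma 3.1 if $K$ is nontrivial, and otherwise $N$ is Seifert fibered over a base of positive genus. Hence $\pi_1(Z)$ is torsion free.

The meridian of each $\Delta_i$ lies in a copy of $\mathbb{RP}^3$ and is not in $\pi_1(Z)$, so it has order two. By Lemma 2.1, these meridians normally generate $G$. A homomorphism $G\to\mathbb Z/2\mathbb Z$ with torsion free kernel is nonzero on each of them, and is therefore unique. ∎

**Theorem 4.2.** *The group $G$ determines $n$, $m_1$, $m_2$ and the class of $K$ under $\sim$.*

*Proof.* Suppose that $G\cong G'$. By Lemma 4.1, $\mathbb Z\times\pi_1(N)\cong\mathbb Z\times\pi_1(N')$. The center of the first group has rank one if $K$ is nontrivial, by Lemma 3.1. It has rank at least two if $K$ is trivial. So either both knots are trivial or neither is.

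Suppose that both are trivial. Then $\pi_1(Z)$ is abelian exactly when $n=2$ and $m_1=m_2=1$. In all other cases, its quotient by the center is a cocompact Fuchsian group of genus $n-1$ with cone points of orders $m_1,m_1,m_2,m_2$. Such a group determines its signature.

Now suppose that neither is trivial. Dividing by the centers gives $\pi_1(N)\cong\pi_1(N')$. By Waldhausen's theorem [22], there is a homeomorphism $\psi\colon N\to N'$, which we may assume respects the JSJ tori. By Lemma 3.1, $\psi(Q)=Q'$. Counting boundary components gives $r=r'$.

The center of $\pi_1(Q)$ is generated by $h$, so $\psi_*h=\delta h'$ with $\delta=\pm1$. The group $\pi_1(Q)/\langle h\rangle$ is the free product of a free group of rank $2n+2r-3$ and cyclic groups of orders $m_1,m_1,m_2,m_2$. Hence $n=n'$ and $m_i=m_i'$.

The map $\psi$ takes each $E_k$ to some $E'_l$. The longitude generates the kernel of $H_1(\partial E_k)\to H_1(E_k)$, so $\psi_*\lambda_k=\epsilon_k\lambda'_l$ with $\epsilon_k=\pm1$. The bases $(\lambda_k,h)$ all have the same sign with respect to the boundary orientation of $\partial Q$. Therefore $\epsilon_k\delta=\deg\psi$, and $\epsilon_k=\epsilon$ does not depend on $k$.

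After replacing $K'$ by $-K'$ if $\epsilon=-1$, we conclude from (2.3) that the lists
$$K_1,K_1^*,\dots,K_r,K_r^*\qquad\text{and}\qquad K'_1,(K'_1)^*,\dots,K'_r,(K'_r)^*$$
agree up to order. Now identify each oriented prime knot with its mirror image. A class occurs in the first list twice as often as it occurs among the summands of $K$, and likewise for $K'$. Hence $K\sim K'$. ∎

This proves the main theorem. The implication (i) $\Rightarrow$ (ii) is clear, (ii) $\Rightarrow$ (iii) is Theorem 4.2, and (iii) $\Rightarrow$ (i) is Proposition 2.4.

**Remark.** None of the $8n$ spheres can be omitted from Theorem 4.2. Conjugation by the meridian of any $\Delta_i$ inverts $h=\mu$. If that sphere is put back, the fundamental group therefore depends on $K$ only through $\pi_1(E_K)/\langle\langle\mu^2\rangle\rangle$ and the images of $\mu$ and $\lambda$. For both the figure eight knot and the $(2,5)$ torus knot, this quotient is dihedral of order ten, with $\mu$ a reflection and $\lambda$ trivial.

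## 5. Symplectic structures and the adjunction inequality.

*Proof of Theorem 1.4.* If $K$ is trivial, then $S_K=S$ is a Kähler surface and $\Delta$ consists of components of fibers. So we may assume that $K$ is nontrivial.

(i) Suppose that $\Delta$ is symplectic. Then the branched cover $\tilde Z$ has a symplectic form for which the exceptional spheres are symplectic [14]. Blowing them down gives a symplectic form on $S^1\times N$. By the theorem of Friedl and Vidussi [9], a closed 3-manifold whose product with $S^1$ is symplectic fibers over the circle. So $K$ is fibered, by Lemma 3.3.

Conversely, let $K$ be fibered and let $\alpha$ be as in Lemma 3.3. A multiple of $\alpha$ defines a fibration, so there is a closed two-form $\sigma$ on $N$ with $\alpha\wedge\sigma>0$. Since $\rho$ reverses orientation,
$$\alpha\wedge\rho^*\sigma=-\rho^*(\alpha\wedge\sigma)>0.$$
It follows that $ds\wedge\alpha+\sigma+\rho^*\sigma$ is a $\tau$-invariant symplectic form on $Z$. By the equivariant Darboux theorem, $Z/\tau$ is the standard $\mathbb C^2/\pm1$ near each singular point. The minimal resolution of $\mathbb C^2/\pm1$ has Kähler forms which are standard outside an arbitrarily small neighborhood of the exceptional curve. Inserting these gives the required form on $S_K$.

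(ii) Suppose that $\Delta$ is a complex curve. Then $\tilde Z$, and hence $Z$, is a complex surface. The surface $Z$ is minimal because it is aspherical. Moreover $c_2(Z)=0$ and $b_1(Z)=2n\geq4$.

By the Enriques–Kodaira classification, $Z$ is a torus or a properly elliptic surface whose only singular fibers are multiples of smooth curves. In the second case the fundamental group of a fiber injects and the monodromy is finite. So in both cases some subgroup of finite index in $\mathbb Z\times\pi_1(N)$ has a central $\mathbb Z^2$. The projection of that subgroup to $\pi_1(N)$ has finite index and nontrivial center, contradicting Lemma 3.1. ∎

For Theorem 1.5 we use three known results.

(a) Let $N$ be closed, orientable and irreducible, with a nontrivial JSJ decomposition containing a hyperbolic piece. Then every nonzero $\varphi\in H^1(N;\mathbb Z)$ pulls back, in some finite cover, to a class in the closure of a fibered cone [1], [19]. Pulling back multiplies the Thurston norm by the degree of the cover [13].

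(b) A fibration of a closed 3-manifold $\hat N$ gives a symplectic form on $S^1\times\hat N$. Its canonical class is pulled back from minus the Euler class of the fibers. For fibers of genus at least two, this class computes the Thurston norm on the closure of the fibered cone [21].

(c) Let $W$ be a blowup of a closed symplectic 4-manifold with $b_2^+>1$ and canonical class $k$, and let $e_i$ be the exceptional classes. Then $W$ has simple type, and all the classes $\xi=\pm k+\sum\pm e_i$ are basic, by [20] and the blowup formula. Every connected embedded surface $F\subset W$ of positive genus satisfies $-\chi(F)\geq F^2+\xi\cdot F$ [15], [18].

*Proof of Theorem 1.5.* Put $k_i=\#(\Sigma\cap\Delta_i)$ and $a_i=\Sigma\cdot\Delta_i$. The inverse image $\tilde\Sigma\subset\tilde Z$ is an embedded surface with
$$\chi(\tilde\Sigma)=2\chi(\Sigma)-\sum_ik_i,\qquad \tilde\Sigma^2=2\Sigma^2.$$
Its intersection number with the $i$th exceptional sphere is $a_i$.

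Let $\varphi\in H^1(N;\mathbb Z)$ be Poincaré dual to the image of $[\tilde\Sigma]$ under $\tilde Z\to Z\to N$. A general torus $T=S^1\times h$ maps diffeomorphically to a fiber of $S_K$, so
$$|\varphi(h)|=|\tilde\Sigma\cdot T|=|\Sigma\cdot f|.$$
By Lemma 3.2, $\|\varphi\|=2c\,|\Sigma\cdot f|$.

There is a finite cover $\hat N\to N$, of degree $d$ say, in which $\varphi$ pulls back to the closure of a fibered cone. Indeed, if $K$ is fibered, Lemmas 3.2 and 3.3 show that the two half-spaces $\pm\varphi(h)>0$ are fibered cones, and we take $\hat N=N$. If $K$ is not fibered, then $E_K$ has a hyperbolic piece, since knots built from the unknot by cabling and connected sum are fibered. In that case we apply (a).

Let $W\to\tilde Z$ be the induced cover, and let $\hat\Sigma$ be the inverse image of $\tilde\Sigma$. Then $W$ is a blowup of the symplectic manifold $S^1\times\hat N$, and $b_2^+(W)=b_1(\hat N)\geq 2n-1>1$. By (b), we can choose the signs in $\xi$ so that
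$$\xi\cdot\hat\Sigma=d\Bigl(2c\,|\Sigma\cdot f|+\sum_i|a_i|\Bigr).$$

No component of $\hat\Sigma$ is a sphere. To see this, note that $\tau$ fixes the class of $T$ and permutes the components of $\tilde\Sigma$ transitively. So each component of $\tilde\Sigma$ has nonzero intersection number with $T$. Each component of $\hat\Sigma$ therefore has nonzero image in $H_2(Z;\mathbb Q)$, whereas $Z$ is aspherical.

Apply (c) to the components of $\hat\Sigma$, add, and divide by $d$. This gives
$$2\bigl(2g(\Sigma)-2\bigr)+\sum_ik_i\ \geq\ 2\Sigma^2+2c\,|\Sigma\cdot f|+\sum_i|a_i|,$$
which is the desired inequality. ∎
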